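\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\bm{T}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\stirlingsubset}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\title{Coefficientwise total positivity of a reversed\\ Stirling triangle by row operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Deb, Dyachenko, Gilmore and Sokal used a planar network to show that
a three-parameter extension $\bT(a,c,0,e)$ of the reversed Stirling subset
triangle is coefficientwise totally positive.
We give a short proof that needs only the product rule for derivatives
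and elementary properties of determinants.

\medskip\noindent
\textbf{Keywords:} Coefficientwise total positivity, Stirling subset numbers,
Bell triangle.
\end{abstract}

\section{Introduction}

A real matrix, finite or infinite, is \emph{totally positive} if it has no
negative minor.\footnote{Such matrices are also called ``totally nonnegative''.
See \cite{Pinkus} for the general theory.}
There is a version of this notion for matrices whose entries are polynomials
in a set $\bfx$ of indeterminates.
For $p\in\R[\bfx]$, write $p\succeq0$ if no coefficient of $p$ is negative.
A matrix over $\R[\bfx]$ is \emph{coefficientwise totally positive}
if each of its minors is $\succeq0$.

Chen, Deb, Dyachenko, Gilmore and Sokal \cite{CDDGS} studied the triangle
$\bT(a,c,d,e)=(T(n,k))_{n,k\ge0}$ given by $T(0,k)=\delta_{k0}$ and
\begin{equation}\label{eq.general}
  T(n,k)\;=\;[a(n-k)+c]\,T(n-1,k-1)\:+\:(dk+e)\,T(n-1,k)
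  \qquad(n\ge1),
\end{equation}
with $T(n,k)=0$ for $k<0$.
They conjectured that it is coefficientwise totally positive in $a,c,d,e$.
The case $a=0$ follows from work of Brenti \cite{Brenti95}.
The case $a=c=d=e=1$ is Brenti's conjecture on the Eulerian triangle
\cite[Conjecture~6.10]{Brenti96}, which Mao \cite{Mao} has recently proved
for minors of order at most~3.

Our subject is the case $d=0$, that is, the matrix
\begin{equation}
 \bT(a,c,0,e)\;=\;
 \begin{bmatrix}
  1\\
  e & c\\
  e^2 & (a+2c)e & c^2\\
  e^3 & 3(a+c)e^2 & (a^2+3ac+3c^2)e & c^3\\
  \vdots&\vdots&\vdots&\vdots&\ddots
 \end{bmatrix}.
\end{equation}
At $(a,c,e)=(1,0,1)$ its entries are the reversed Stirling subset numbers
$\stirlingsubset{n}{n-k}$. The main theorem of \cite{CDDGS} is the following:

\begin{theorem}[{\cite[Theorem~1.5]{CDDGS}}]\label{thm.main}
The matrix $\bT(a,c,0,e)$ is coefficientwise totally positive
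in the indeterminates $a,c,e$.
\end{theorem}

The proof in \cite{CDDGS} builds a planar network, identifies its path matrix
with the help of a model in terms of set partitions, and applies the
Lindstr\"om--Gessel--Viennot (LGV) lemma.
An algebraic proof is also announced there; we are not aware that it has appeared.
Later, Chen, Fu and Ruan \cite[Theorem~1.3]{CFR} showed that the reversal of a
real triangle is totally positive whenever the left production matrix of the
triangle is. They factor the production matrix into bidiagonal matrices,
concatenate the resulting networks, move the sources, and again apply the
LGV lemma. To reach Theorem~\ref{thm.main} by that route, one must also find
the relevant production matrix and give it a network with polynomial weights.

The proof in this note uses no networks, set partitions or factorisation
theorems, and relies on no outside result.
The idea is to insert extra rows between those of $\bT(a,c,0,e)$, so that every
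row becomes a combination of the row just above it and a shifted earlier row.
The enlarged matrix can then be built by operations that visibly preserve
total positivity.

The ingredients have precedents.
The extra rows form a weighted version of the Bell triangle of Peirce
\cite{Peirce} and Aitken \cite{Aitken}, and they play the part of the
binomial-like blocks in the networks of \cite{CDDGS,CFR}.
Br\"and\'en and Saud Maia Leite \cite{BL} use similar arrays of intermediate
polynomials to characterise totally positive unitriangular matrices.
The induction in Lemma~\ref{lemma.criterion} is a variant of the usual
production-matrix induction, as found in \cite{CLW,MMW}.
What we add is the observation that this induction, though not directly
applicable to $\bT(a,c,0,e)$, applies to the Bell triangle read as a single list.

Section~\ref{sec.bell} constructs the extra rows, and
Section~\ref{sec.criterion} proves Theorem~\ref{thm.main}.
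Section~\ref{sec.refinement}, which is not needed for that proof, recovers
a refinement from \cite{CDDGS} in which $c$ and $e$ are replaced by sequences
of indeterminates.

\section{The Bell triangle and the matrix $\bT(a,c,0,e)$}\label{sec.bell}

Set $d=0$ in \eqref{eq.general}, and let $P_n=\sum_k T(n,k)\,t^k$ be the
generating polynomial of row $n$.
Define an operator $D$ on $\Z[a,c,e,t]$, and a triangular array of polynomials, by
\begin{equation}\label{eq.defB}
  D\;=\;e+ct+ate\,\frac{\partial}{\partial e}\,,
  \qquad
  B_{n,j}\;=\;D^{\,n-j}(D+at)^j\,1 \quad(0\le j\le n).
\end{equation}
Note that $D$ commutes with multiplication by $a$, $c$ and $t$.

\begin{proposition}[Weighted Bell triangle]\label{prop.bell}
We have $B_{n,0}=P_n$ for all $n\ge0$. Moreover,
\begin{alignat}{2}
  B_{n,0}&\;=\;e\,B_{n-1,n-1}\:+\:ct\,B_{n-1,0} &\qquad&(n\ge1),
     \label{eq.first}\\
  B_{n,j}&\;=\;B_{n,j-1}\:+\:at\,B_{n-1,j-1} &&(1\le j\le n).
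     \label{eq.next}
\end{alignat}
\end{proposition}

\begin{proof}
By induction on $n$, the entry $T(n,k)$ is $e^{n-k}$ times a polynomial
in $a$ and $c$. So $e\,\partial/\partial e$ multiplies $T(n-1,k-1)$ by $n-k$,
and \eqref{eq.general} says that $P_n=DP_{n-1}$. Hence $P_n=D^n1=B_{n,0}$.

The product rule gives $D(eF)=e\,(D+at)F$ for every polynomial $F$.
Since $D1=e+ct$, it follows that
\[
  D^n1\;=\;D^{n-1}(e+ct)\;=\;e\,(D+at)^{n-1}1\:+\:ct\,D^{n-1}1,
\]
which is \eqref{eq.first}.
To get \eqref{eq.next}, expand one factor $D+at$ in the definition of $B_{n,j}$.
\end{proof}

For example, at $(a,c,e)=(1,0,1)$ the array $(B_{n,j})$ begins
\[
 \begin{array}{llll}
  1\\
  1 & 1+t\\
  1+t & 1+2t & 1+3t+t^2\\
  1+3t+t^2\quad & 1+4t+2t^2\quad & 1+5t+4t^2\quad & 1+6t+7t^2+t^3 .
 \end{array}
\]
Putting $t=1$ gives the classical Bell triangle
$1;\ 1,2;\ 2,3,5;\ 5,7,10,15;\ \ldots$\,.
We remark that \eqref{eq.first}, once $(D+at)^{n-1}$ is expanded by the binomial
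theorem, is the recurrence derived from set partitions in
\cite[Lemma~2.2(ii)]{CDDGS}.

\section{Row operations and total positivity}\label{sec.rows}

Let $F_0,F_1,\ldots$ be a finite or infinite list of polynomials in $t$ with
coefficients in $\R[\bfx]$. We call the list \emph{TP} if its coefficient matrix
$([t^k]F_m)_{m,k\ge0}$ is coefficientwise totally positive.
A minor involves only finitely many rows, so an infinite list is TP as soon as
its finite initial segments are. We need three standard facts.

\begin{lemma}[Row operations]\label{lemma.ops}
A TP list $(F_0,F_1,\ldots)$ remains TP under each of the following operations:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item passing to $(F_{i_0},F_{i_1},\ldots)$, where $i_0\le i_1\le\cdots$;
\item passing to $(1,tF_0,tF_1,\ldots)$;
\item replacing one term $F_m$ $(m\ge1)$ by $\alpha F_{m-1}+\beta F_m$,
      where $\alpha,\beta\in\R[\bfx]$ and $\alpha,\beta\succeq0$.
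\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the old coefficient matrix.
In (i), each new minor is a minor of $M$ or has two equal rows.
In (ii), the new matrix is
$\bigl[\begin{smallmatrix}1&0\\0&M\end{smallmatrix}\bigr]$,
and each of its minors is $0$, $1$ or a minor of $M$.
In (iii), only the minors that use row $m$ change.
Such a minor $\Delta$ becomes $\alpha\Delta'+\beta\Delta$, where $\Delta'$ has
row $m-1$ of $M$ in place of row $m$.
Since these rows are adjacent, $\Delta'$ is a minor of $M$ or has two equal rows.
\end{proof}

\subsection{Proof of the main theorem}\label{sec.criterion}

\begin{lemma}[A criterion for total positivity]\label{lemma.criterion}
Let $R_0=1$ and
\begin{equation}\label{eq.R}
  R_m\;=\;\alpha_m R_{m-1}\:+\:\beta_m\,t\,R_{\varphi(m)}\qquad(m\ge1),
\end{equation}
where $\alpha_m,\beta_m\in\R[\bfx]$ are $\succeq0$, and the integers $\varphi(m)$
are weakly increasing and satisfy $0\le\varphi(m)<m$.
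Then the list $(R_0,R_1,\ldots)$ is TP.
\end{lemma}

\begin{proof}
The list $(R_0)$ is TP. Suppose that $(R_0,\ldots,R_{N-1})$ is TP.
By operations (i) and (ii), so is
\[
  (1,\;tR_{\varphi(1)},\;tR_{\varphi(2)},\;\ldots,\;tR_{\varphi(N)}).
\]
Apply operation (iii) with weights $\alpha_m,\beta_m$ for $m=1,2,\ldots,N$ in turn.
When step $m$ begins, position $m-1$ holds $R_{m-1}$,
so by \eqref{eq.R} this step puts $R_m$ in position $m$.
Therefore $(R_0,\ldots,R_N)$ is TP.
\end{proof}

We call $R_{\varphi(m)}$ the \emph{parent} of $R_m$.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Read the array $(B_{n,j})$ row by row as a single list, starting from $B_{0,0}=1$.
In both \eqref{eq.first} and \eqref{eq.next}, the first polynomial on the right
comes immediately before the one on the left.
So these recurrences have the form \eqref{eq.R}, with $(\alpha_m,\beta_m)$ equal to
$(e,c)$ or $(1,a)$, and the parent of $B_{n,j}$ is $B_{n-1,\,\max(j-1,0)}$:
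\[
 \begin{array}{l|c|cc|ccc|cccc|c}
  \text{term}  &B_{0,0}&B_{1,0}&B_{1,1}&B_{2,0}&B_{2,1}&B_{2,2}
               &B_{3,0}&B_{3,1}&B_{3,2}&B_{3,3}&\cdots\\
  \text{parent}&       &B_{0,0}&B_{0,0}&B_{1,0}&B_{1,0}&B_{1,1}
               &B_{2,0}&B_{2,0}&B_{2,1}&B_{2,2}&\cdots
 \end{array}
\]
Each parent precedes its term, and the parents never move backwards in the list.
By Lemma~\ref{lemma.criterion} the list is TP.
Hence so is its sublist $(B_{n,0})_{n\ge0}=(P_n)_{n\ge0}$,
whose coefficient matrix is $\bT(a,c,0,e)$.
\end{proof}

\subsection{Sequences of indeterminates}\label{sec.refinement}

The same criterion gives the more general result noted at the end of
\cite[Section~3.1]{CDDGS}.

\begin{theorem}[\cite{CDDGS}]\label{thm.refined}
Let $\widehat T(0,k)=\delta_{k0}$, let $\widehat T(n,k)=0$ for $k<0$,
and for $n\ge1$ let
\[
  \widehat T(n,k)\;=\;c_{n-1}\,\widehat T(n-1,k-1)
  \:+\:\sum_{m=0}^{n-1}\binom{n-1}{m}a^m\,e_{n-1-m}\,\widehat T(n-1-m,k-m).
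\]
Then $(\widehat T(n,k))_{n,k\ge0}$ is coefficientwise totally positive
in $a$, $(c_i)_{i\ge0}$ and $(e_i)_{i\ge0}$.
\end{theorem}

\begin{proof}
Put $Q_n=\sum_k\widehat T(n,k)\,t^k$ and
$C_{n,j}=\sum_{m=0}^j\binom jm(at)^m e_{n-m}Q_{n-m}$ for $0\le j\le n$.
The definition of $\widehat T$ and Pascal's rule give
\[
  Q_n=C_{n-1,n-1}+c_{n-1}t\,Q_{n-1},\qquad
  C_{n,0}=e_nQ_n,\qquad
  C_{n,j}=C_{n,j-1}+at\,C_{n-1,j-1},
\]
for $n\ge1$, for $n\ge0$ and for $1\le j\le n$, respectively.
Thus the list
\[
  Q_0,\,C_{0,0};\quad Q_1,\,C_{1,0},\,C_{1,1};\quad
  Q_2,\,C_{2,0},\,C_{2,1},\,C_{2,2};\quad\ldots
\]
starts with $1$ and satisfies \eqref{eq.R}.
For the term $C_{n,0}$ the weight $\beta$ is zero, so we are free to take
$Q_{\max(n-1,0)}$ as its parent.
The parents of the terms after $Q_0$ are then
\[
  Q_0;\quad Q_0,\,Q_0,\,C_{0,0};\quad Q_1,\,Q_1,\,C_{1,0},\,C_{1,1};\quad\ldots,
\]
which precede their terms and never move backwards.
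By Lemma~\ref{lemma.criterion} the list is TP,
and hence so is its sublist $(Q_n)_{n\ge0}$.
\end{proof}

\end{document}
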